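# Pointwise Minimax Rates with a Degenerate Design: A Proof by Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaïffas (2005) determined the minimax rate for estimating a regression function at a point where the design density vanishes or explodes. For a modulus of smoothness with index $s$ and a design with index $\beta$, this rate is $n^{-s/(1+2s+\beta)}$ up to a slowly varying factor. We give a short proof of this theorem. The estimator interpolates one observation from each of a few separated intervals and averages over all choices. Its weights are bounded by construction, so the only random quantities to control in the design are a few binomial counts. The same argument covers $\Gamma$-varying designs, and also the case $\beta=-1$, $s>1$, which the original paper left open.

*Key words:* degenerate design, Lagrange interpolation, minimax rate, regular variation.

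*Mathematics Subject Classification:* 62G05, 62G08.

## 1. Introduction

**1.1. The model.** The data are $n$ independent pairs $(X_i,Y_i)$ with
$$
Y_i=f(X_i)+\xi_i. \tag{1.1}
$$
The design points $X_i$ have density $\mu$ on $[0,1]$. The errors $\xi_i$ have law $\mathcal N(0,\sigma^2)$, $\sigma>0$, and are independent of the design. The goal is to estimate $f(x_0)$ at a given $x_0\in(0,1)$, where $\mu$ may tend to zero or to infinity.

**1.2. Motivations.** When $\mu$ is bounded above and below near $x_0$, the minimax rate for smoothness $s$ is $n^{-s/(1+2s)}$; see Stone (1980). Hall *et al.* (1997) treated smoothness two with a density vanishing like a power. Gaïffas (2005) obtained the rate for regularly varying densities and moduli of smoothness.

Most of his proof concerns the upper bound. It uses a regularized local polynomial estimator, and requires showing that the smallest eigenvalue of a random Gram matrix concentrates around a positive limit. The adaptive version in Gaïffas (2007) is also based on local polynomials. Chichignoud and Lederer (2014) recover the upper bound from a general inequality for local M-estimators, which involves an eigenvalue condition and empirical process bounds. For the related problem of density estimation on a known singular domain, Bertin and Klutchnikoff (2026) replace the eigenvalue by a Christoffel function.

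We show that the theorem needs no matrix at all. The upper bound follows from Lagrange's formula and a binomial tail bound, and the lower bound from Jensen's inequality. Apart from elementary calculus and probability, we use only the three textbook facts stated in the Appendix.

**1.3. Organization of the paper.** Section 2 states the theorems. The estimator is defined in Section 3, and Section 4 gives two finite-sample risk bounds. Section 5 compares the argument with earlier work. All proofs are in Section 6.

## 2. Main Results

Fix $p>0$. Writing $\mathbb E_f$ for the expectation under (1.1), the minimax risk over a class $\Sigma$ is
$$
\mathcal R_n(\Sigma,\mu)=\Big(\inf_T\sup_{f\in\Sigma}\mathbb E_f|T-f(x_0)|^p\Big)^{1/p},
$$
where $T$ ranges over all estimators.

**2.1. Regular variation.**

**Definition 1.** A positive measurable function $g$, defined to the right of $0$, belongs to $\mathrm{RV}(a)$ if $g(yh)/g(h)\to y^a$ as $h\to0^+$, for each $y>0$. It is *slowly varying* if $a=0$.

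**2.2. The function class.** Throughout, $\omega\in\mathrm{RV}(s)$ is continuous, $s>0$, and $\omega(0)=0$. We do not assume that $\omega$ is monotone. Let $k$ be the largest integer strictly below $s$, and let $\mathcal P_k$ be the space of polynomials of degree at most $k$.

**Definition 2.** For $\delta,\alpha>0$, the class $\Sigma_{\delta,\alpha}$ consists of the measurable $f:[0,1]\to[-\alpha,\alpha]$ such that
$$
\inf_{P\in\mathcal P_k}\ \sup_{|x-x_0|\le h}|f(x)-P(x)|\le\omega(h)\qquad\text{for all }h\le\delta .
$$

**Assumption M.** Near $x_0$ we have $\mu(x)=\nu(|x-x_0|)$, where $\nu$ is positive and continuous on $(0,\infty)$.

This assumption is in force from now on. Put
$$
F(h)=\int_0^h\nu(u)\,du,\qquad G(h)=2\,\omega(h)^2F(h).
$$
The function $G$ is positive and continuous, and $G(0^+)=0$. Hence, for small $t>0$, the equation $G(h)=t$ has a smallest positive solution $H(t)$. By the intermediate value theorem, $H$ is increasing and $H(0^+)=0$. For large $n$ we set $h_n=H(\sigma^2/n)$ and $r_n=\omega(h_n)$. Both tend to zero, and
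$$
2nF(h_n)\,r_n^2=\sigma^2. \tag{2.1}
$$

**2.3. Regularly varying design density.**

**Theorem 1.** *Suppose that*

- *$s>0$, and $\nu\in\mathrm{RV}(\beta)$ with $\beta\ge-1$;*
- *$0<\alpha_n=O(n^\gamma)$ for some $\gamma>0$.*

*Then there is a constant $C$, depending only on $s,\beta,p$, such that for all large $n$*
$$
9^{-1/p}\,(r_n\wedge\alpha_n)\le\mathcal R_n(\Sigma_{h_n,\alpha_n},\mu)\le C\,(r_n\wedge\alpha_n). \tag{2.2}
$$
*In particular, the minimax rate is $r_n$ whenever $\alpha_n\ge r_n$. Moreover,*
$$
r_n\sim\sigma^{2s/(1+2s+\beta)}\,n^{-s/(1+2s+\beta)}\,\ell(1/n), \tag{2.3}
$$
*where $\ell$ is continuous, slowly varying, and depends only on $\omega$ and $\nu$.*

**Remark.** This contains Theorem 1 of Gaïffas (2005), which requires $s\le1$ when $\beta=-1$. The minimum with $\alpha_n$ does not appear there, because the lower bound (his Proposition 6) is proved for $\alpha_n\to\infty$. It cannot be omitted in general, since the zero estimator has risk at most $\alpha_n$.

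**Example.** Let $\nu(h)=h^{-1}(\log(1/h))^{-a}$ near $0$, with $a>1$. Then $F(h)=(\log(1/h))^{1-a}/(a-1)$ and $\log(1/h_n)\sim(\log n)/(2s)$. By (2.1), the rate is of order $\sigma n^{-1/2}(\log n)^{(a-1)/2}$ for every $s>0$.

**2.4. $\Gamma$-varying design density.** The next class includes densities such as $\nu(h)=e^{-1/h}$, which vanish faster than every power.

**Definition 3.** The function $\nu$ is *$\Gamma$-varying* if it is non-decreasing and, for some positive continuous $\rho$ and every $y\in\mathbb R$,
$$
\nu(h+y\rho(h))/\nu(h)\to e^y\qquad\text{as }h\to0^+ .
$$
This requires $h+y\rho(h)>0$ for small $h$, for each fixed $y$. Thus $\rho(h)=o(h)$.

**Theorem 2** (Gaïffas (2005), Theorem 2). *Suppose that*

- *$0<s\le1$, and $\nu$ is $\Gamma$-varying;*
- *$0<\alpha_n=O(r_n^{-\gamma})$ for some $\gamma>0$.*

*Then (2.2) holds for all large $n$, with $C$ depending only on $p$. Moreover, $r_n\sim\ell(1/n)$ for a continuous slowly varying $\ell$ depending only on $\omega$ and $\nu$.*

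## 3. Estimation by Interpolation

**3.1. Lagrange weights.** Let $I_0,\dots,I_k$ be disjoint closed subintervals of $[x_0-h,x_0+h]\cap[0,1]$, with masses $\mu_j=\int_{I_j}\mu>0$. For $t=(t_0,\dots,t_k)\in I_0\times\dots\times I_k$, put
$$
L_j(t)=\prod_{l\ne j}\frac{x_0-t_l}{t_j-t_l},\qquad \Lambda_j=\sup_t|L_j(t)|,
$$
where an empty product equals $1$. Lagrange's formula states that
$$
\sum_{j=0}^kL_j(t)P(t_j)=P(x_0)\qquad\text{for all }P\in\mathcal P_k. \tag{3.1}
$$

**3.2. The estimator.** Let $S_j=\{i:X_i\in I_j\}$ and $N_j=\#S_j$, and consider the event
$$
\Omega=\{N_j\ge n\mu_j/2\ \text{ for }j=0,\dots,k\}.
$$

**Definition 4.** Outside $\Omega$, set $\widehat f=0$. On $\Omega$, set
$$
\widehat f=\frac1{N_0\cdots N_k}\sum_{i_0\in S_0,\dots,i_k\in S_k}\ \sum_{j=0}^kL_j(X_{i_0},\dots,X_{i_k})\,Y_{i_j}.
$$

In words: pick one observation in each interval, evaluate at $x_0$ the polynomial through these $k+1$ points, and average over all picks. For $k=0$ this is the regressogram.

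**3.3. Choice of the intervals.** Cut $[x_0,x_0+h]$ into $D=2k+1$ equal pieces and keep every other piece:
$$
I_j=x_0+\Big[\frac{2j}{D}\,h,\ \frac{2j+1}{D}\,h\Big],\qquad j=0,\dots,k. \tag{3.2}
$$
In absolute value, each factor of $L_j$ has numerator at most $h$ and denominator at least $h/D$. Therefore
$$
\Lambda_j\le D^k. \tag{3.3}
$$

## 4. Risk Bounds

**4.1. Upper bound.**

**Proposition 1.** *For any intervals as in Section 3.1, put*
$$
b=\Big(1+\sum_{j=0}^k\Lambda_j\Big)\omega(h),\qquad v^2=\frac{2\sigma^2}{n}\sum_{j=0}^k\frac{\Lambda_j^2}{\mu_j}.
$$
*If $Z$ is standard Gaussian, then for every $f\in\Sigma_{h,\alpha}$,*
$$
\mathbb E_f|\widehat f-f(x_0)|^p\le\mathbb E\,(b+v|Z|)^p+\alpha^p\sum_{j=0}^ke^{-n\mu_j/7}. \tag{4.1}
$$

**4.2. Lower bound.**

**Proposition 2.** *Let $n$ be so large that $h_n$ exists and Assumption M applies on $[x_0-h_n,x_0+h_n]$. Then for every $\alpha>0$,*
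$$
\mathcal R_n(\Sigma_{h_n,\alpha},\mu)\ge9^{-1/p}\,(r_n\wedge\alpha).
$$

## 5. Discussion

**5.1. What is simplified.** The upper bound in Gaïffas (2005) rests on the following steps:

- a spectral bias–variance inequality (his Proposition 1);
- concentration of the local count and of the local empirical moments (his Lemmas 2 and 5);
- positivity of the limiting Gram matrix and convergence of the smallest eigenvalue (his Lemma 6);
- a moment bound for the regularized estimator, needed when the matrix is nearly singular (his Lemma 3).

Our Proposition 1 and the inequality (3.3) replace all of these. The stability bound (3.3) holds wherever the design points fall inside the intervals, so it is enough to count them.

One might try to avoid the random matrix by using $n^{-1}\sum_iw(X_i)Y_i$, with a deterministic kernel $w$ supported on $[x_0-h_n,x_0+h_n]$ and satisfying $\int w\mu=1$. This does not give the theorem. At the constant function $f=\alpha_n$, its variance is at least $\alpha_n^2n^{-1}\big(1/(2F(h_n))-1\big)\sim\alpha_n^2r_n^2/\sigma^2$. The weights in Definition 4 escape this loss because they reproduce polynomials exactly on the observed design.

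**5.2. Origin of the ideas.** Fitting a curve through groups of observations is an old alternative to least squares; see Wald (1940), Guest (1952) and Dahlquist *et al.* (1968). Combining exact fits to small subsets goes back at least to Jacobi (1841), who wrote the least squares solution as a weighted mean of such fits. It also underlies the method of Theil (1950).

More recently, Xiong (2018) applies Lagrange's formula to means of replicated observations at chosen knots. In variance estimation, Dobriban *et al.* (2026) obtain well-conditioned polynomial configurations from design points falling in prescribed sets, together with a Chernoff bound. Our contribution is to use an estimator of this kind to prove the degenerate design theorem directly.

The lower bound is Le Cam's two-point method; see Tsybakov (2009, Chapter 2). Our test function is essentially the difference of the two hypotheses of Gaïffas (2005), modified to allow a non-monotone $\omega$. Lemma 1 below is the standard inversion of a regularly or rapidly varying function, and corresponds to his Lemma 4. We give direct proofs of both.

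**5.3. Technical remarks.**

- Like the estimator in the original proof of Theorem 1, ours depends on $\mu$. We do not address the data-driven bandwidth, which Gaïffas (2005) treats in separate propositions. We have not tried to make $C$ small.
- If $x_0\in\{0,1\}$ and Assumption M is read relative to $[0,1]$, the proofs still apply. For $x_0=1$, place the intervals to the left of $x_0$.

## 6. Proofs

**6.1. Proof of the main results.** In both theorems, the lower bound is Proposition 2 and the equivalent of $r_n$ is given by Lemma 1 below. The zero estimator gives $\mathcal R_n\le\alpha_n$. It remains to show that $\mathcal R_n\le Cr_n$ for large $n$. We apply Proposition 1 with $h=h_n$ and $\alpha=\alpha_n$.

*Proof of Theorem 1 when $\beta>-1$ or $s\le1$.* Take the intervals (3.2). If $s\le1$, then $k=0$ and $\mu_0=F(h)$. If $\beta>-1$, then $F\in\mathrm{RV}(\beta+1)$ by Lemma 1, so
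$$
\frac{\mu_j}{F(h)}\longrightarrow\frac{(2j+1)^{\beta+1}-(2j)^{\beta+1}}{D^{\beta+1}}>0 .
$$
In both cases there is $q=q(s,\beta)>0$ such that, for large $n$ and all $j$,
$$
n\mu_j\ge q\,nF(h)=\frac{q\sigma^2}{2r_n^2}.
$$
Together with (3.3), this gives
$$
b\le\big(1+(k+1)D^k\big)\,r_n,\qquad v^2\le4(k+1)D^{2k}q^{-1}\,r_n^2 .
$$
So the first term of (4.1) is at most $C(s,\beta,p)\,r_n^p$. The second is at most
$$
(k+1)\,\alpha_n^p\exp\Big(-\frac{q\sigma^2}{14\,r_n^2}\Big). \tag{6.1}
$$
By (2.3) and (A.2), $r_n=n^{-s/(1+2s+\beta)+o(1)}$. Hence $\alpha_n$ is bounded by a power of $1/r_n$, and (6.1) is $o(r_n^p)$. ∎

*Proof of Theorem 2.* Here $k=0$, so the preceding bounds hold with $q=1$. By hypothesis $\alpha_n$ is bounded by a power of $1/r_n$, so (6.1) is again $o(r_n^p)$. ∎

These two arguments cover every case stated in Gaïffas (2005). The additional case $\beta=-1$, $s>1$ is proved in Section 6.5.

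**6.2. Proof of the upper bound.**

*Proof of Proposition 1.* For $t\in I_0\times\dots\times I_k$ and any $P\in\mathcal P_k$, (3.1) gives
$$
\sum_jL_j(t)f(t_j)-f(x_0)=\sum_jL_j(t)\,(f-P)(t_j)-(f-P)(x_0).
$$
Taking absolute values and the infimum over $P$, we see that the left side lies in $[-b,b]$. Averaging over the tuples of Definition 4, we obtain on $\Omega$
$$
|\widehat f-f(x_0)|\le b+\Big|\sum_j\sum_{i\in S_j}w_i\xi_i\Big|,
$$
where $w_i$, the coefficient of $Y_i$ in $\widehat f$, depends only on the design.

An index $i\in S_j$ occurs in a fraction $1/N_j$ of the tuples, so $|w_i|\le\Lambda_j/N_j$. Given the design, the last sum is therefore centered Gaussian with variance at most $\sigma^2\sum_j\Lambda_j^2/N_j\le v^2$. This yields the first term of (4.1).

Outside $\Omega$ the error is $|f(x_0)|\le\alpha$. Since $N_j$ is binomial with parameters $n$ and $\mu_j$, Markov's inequality gives
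$$
\mathbb P(N_j<n\mu_j/2)\le2^{n\mu_j/2}\,\mathbb E\,2^{-N_j}=2^{n\mu_j/2}(1-\mu_j/2)^n\le(2/e)^{n\mu_j/2}\le e^{-n\mu_j/7}.
$$
Summing over $j$ yields the second term. ∎

**6.3. A lemma on the rate.**

**Lemma 1.** *If $\nu\in\mathrm{RV}(\beta)$ with $\beta\ge-1$, then $F\in\mathrm{RV}(\beta+1)$ and (2.3) holds. If $\nu$ is $\Gamma$-varying, then $r_n\sim\ell(1/n)$. In both cases $\ell$ is continuous, slowly varying, and depends only on $\omega$ and $\nu$.*

*Proof.* The function $R=\omega\circ H$ depends only on $\omega$ and $\nu$, and $r_n=R(\sigma^2/n)$. Fix $0<\lambda<1$ and write $h=H(t)$ and $y=H(\lambda t)/H(t)\in(0,1]$. By the definition of $H$ and by (A.1), as $t\to0^+$,
$$
\lambda=\frac{G(yh)}{G(h)},\qquad\frac{R(\lambda t)}{R(t)}=\frac{\omega(yh)}{\omega(h)}=y^s+o(1). \tag{6.2}
$$

Suppose that $\nu\in\mathrm{RV}(\beta)$. For fixed $z>0$, l'Hôpital's rule gives
$$
\lim_{u\to0^+}\frac{F(zu)}{F(u)}=\lim_{u\to0^+}\frac{z\,\nu(zu)}{\nu(u)}=z^{\beta+1}.
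$$
Hence $G\in\mathrm{RV}(d)$ with $d=1+2s+\beta>0$. By (6.2) and (A.1), $\lambda=y^d+o(1)$, so $R(\lambda t)/R(t)\to\lambda^{s/d}$.

Suppose that $\nu$ is $\Gamma$-varying, and fix $0<z<1$. For every $m>0$ we have $zu\le u-m\rho(u)$ for small $u$, so $\limsup_{u\to0^+}\nu(zu)/\nu(u)\le e^{-m}$. This ratio therefore tends to $0$, and so does $F(zu)/F(u)$, by l'Hôpital's rule. If $y\le z$ along a sequence $t\to0$, then (6.2) would give $\lambda\le(1+o(1))F(zh)/F(h)\to0$, which is absurd. Hence $y\to1$ and $R(\lambda t)/R(t)\to1$.

The limits for $\lambda>1$ follow by taking reciprocals. Thus $R\in\mathrm{RV}(\theta)$, with $\theta=s/d$ in the first case and $\theta=0$ in the second. Consequently
$$
r_n\sim\sigma^{2\theta}R(1/n)=\sigma^{2\theta}n^{-\theta}\ell(1/n),
$$
where $\ell(t)=t^{-\theta}R(t)$ is slowly varying. By (A.3), we may replace $\ell$ by a continuous equivalent. ∎

**6.4. Proof of the lower bound.**

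*Proof of Proposition 2.* Let $a=r_n\wedge\alpha$. Define $g(x)=0$ for $|x-x_0|>h_n$, and otherwise
$$
g(x)=\Big(a-\min_{|x-x_0|\le u\le h_n}\omega(u)\Big)_+ .
$$
Then $0\le g\le a=g(x_0)$, and $|g(x)-a|\le\omega(h)$ whenever $|x-x_0|\le h\le h_n$. So both $g$ and $-g$ belong to $\Sigma_{h_n,\alpha}$.

The likelihood ratio of $f=\pm g$ with respect to $f=0$ is $\exp(\pm U-V/2)$, where
$$
U=\sigma^{-2}\sum_ig(X_i)Y_i,\qquad V=\sigma^{-2}\sum_ig(X_i)^2 .
$$
By (2.1), $\mathbb E_0U^2=\mathbb E_0V\le2nF(h_n)a^2/\sigma^2\le1$. For any estimator $T$, one of $|T-a|$ and $|T+a|$ is at least $a$. Jensen's inequality then gives
$$
\mathbb E_g|T-a|^p+\mathbb E_{-g}|T+a|^p\ge a^p\,\mathbb E_0\,e^{-|U|-V/2}\ge a^pe^{-3/2}.
$$
The larger of the two risks is at least $a^pe^{-3/2}/2\ge a^p/9$. ∎

**6.5. The case $\beta=-1$, $s>1$.** Here the intervals $I_1,\dots,I_k$ carry a vanishing share of the mass $F(h_n)$. We compensate by shrinking $I_0$, which makes their Lagrange weights small.

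*End of the proof of Theorem 1.* Let $h=h_n$ and define $\varepsilon\in(0,1)$ by $F(\varepsilon h)=F(h)/2$. Since $F$ is increasing and slowly varying, $\varepsilon\to0$, so we may assume $\varepsilon\le1/D$. Keep $I_1,\dots,I_k$ as in (3.2) and take $I_0=x_0+[0,\varepsilon h]$. For $j\ge1$, the product $L_j$ contains the numerator $x_0-t_0$. Hence
$$
\mu_0=F(h)/2,\qquad\Lambda_0\le D^k,\qquad\Lambda_j\le\varepsilon D^k\quad(j\ge1).
$$

Applying (A.1) to the function $u^2\nu(u)\in\mathrm{RV}(1)$ gives $y^2\nu(yh)/\nu(h)=y+o(1)$, uniformly in $y\in(0,1]$. So for large $n$ we have $y^2\nu(yh)\le2\nu(h)$ on $(0,1]$, and $\nu(yh)\ge\nu(h)/2$ on $[1/D,1]$. It follows that
$$
\frac{\varepsilon^2F(h)}2=\varepsilon^2h\int_\varepsilon^1\nu(yh)\,dy\le2h\nu(h),\qquad\mu_j\ge\frac{h\nu(h)}{2D}\quad(j\ge1).
$$
Therefore $\Lambda_j^2/\mu_j\le8D^{2k+1}/F(h)$ for every $j\ge0$, and (2.1) gives
$$
b\le\big(1+(k+1)D^k\big)\,r_n,\qquad v^2\le32(k+1)D^{2k+1}\,r_n^2 .
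$$

Finally, $G\in\mathrm{RV}(2s)$ and $G(h_n)=\sigma^2/n$, so $h_n=n^{-1/(2s)+o(1)}$ by (A.2). The functions $F(u)$ and $u\nu(u)$ are slowly varying, so by (A.2) their values at $h_n$ are $n^{o(1)}$. Thus $n\mu_j\ge\sqrt n$ for all $j$ and large $n$. Since $\alpha_n/r_n$ is bounded by a power of $n$, the last term of (4.1) is $o(r_n^p)$. ∎

## Appendix A. Some Facts on Regular Variation

Let $g\in\mathrm{RV}(a)$. The following statements are Theorem 1.5.2, Proposition 1.3.6 and a consequence of Theorem 1.3.1 in Bingham *et al.* (1989), applied to $x\mapsto g(1/x)$.

- **(A.1)** If $a>0$, then $\sup_{0<y\le1}|g(yh)/g(h)-y^a|\to0$ as $h\to0^+$.
- **(A.2)** We have $g(h)=h^{a+o(1)}$ as $h\to0^+$. In particular, $g(0^+)=0$ if $a>0$.
- **(A.3)** If $a=0$, then $g$ is asymptotically equivalent at $0$ to a continuous slowly varying function.
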